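# Nonlinear Stability of the Accelerated Phases in a Fourth-order Teleparallel Theory of Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accelerated phases of $T+F(B)$ gravity have been classified by their stability against homogeneous perturbations. We determine their stability in the full vacuum theory, with no symmetry assumed, for universes with spatial sections $S^3$. Near such a universe the theory is exactly equivalent to a cubic Horndeski theory. Its scalar mode has squared sound speed $(8H-\dot\phi)/(3\dot\phi)$. For $V\propto e^{-\lambda\phi}$ with $0<\lambda<4$, the accelerated attractor is nonlinearly stable if and only if $\lambda>3$. For a general potential, the de Sitter attractor is nonlinearly stable when it is a node with $0<\Gamma<1/8$ approached with $\dot\phi>0$. The opposite approach and the spiral case $\Gamma>1/8$ lead to an ill-posed Cauchy problem.

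## I. Introduction

The acceleration of the universe may have a geometric origin. In teleparallel gravity this possibility is realized by the $f(T,B)$ theories [2], where $T$ is the torsion scalar and $B$ is the boundary term that relates it to the Ricci scalar.

Paliathanasis [1] studied the family $f=T+F(B)$ through a field $\phi=F_{,B}$ with potential $V(\phi)$. In a flat Friedmann–Lemaître–Robertson–Walker (FLRW) universe he found two critical points that accelerate without help from matter. With

$$\lambda=-\frac{V_{,\phi}}{V},\qquad \Gamma=\frac{VV_{,\phi\phi}}{V_{,\phi}^2}-1,$$

they are a scaling solution $P_C$, which exists for constant $\lambda$, and a de Sitter point $P_D$, which lies at $\lambda=3$ and attracts when $\Gamma>0$.

Later work extended the phase-space analysis [3,4] and added spatial curvature [5] and anisotropy [6]. In particular, $P_C$ attracts closed FLRW universes when $\lambda<4$ [5]. All these results concern ordinary differential equations. Inhomogeneous perturbations have been studied at linear order, for $f(T,B)$ on the flat background [7] and for $f(T)$ on curved backgrounds [8]. The tetrad has six components beyond the metric, and their strong coupling makes the linear results hard to interpret. To our knowledge, neither a well-posed Cauchy problem nor a nonlinear stability theorem has been obtained for these cosmologies.

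Here we obtain both for closed universes. We solve exactly for the six extra components (Theorem 1). We then prove future stability under small perturbations with no symmetry (Theorem 2), and show that the resulting parameter ranges are sharp (Theorem 3). Many of the attractors of [1,5] turn out not to be stable in the full theory.

Several tools come from earlier work. The scalar-torsion form of the action appears in [9], the role of the closed forms $\theta^A\wedge\theta^B$ in [10], and divergence-free self-dual triads in [11]. Related frame problems are treated in [12]. The reduced theory is of kinetic gravity braiding type [13], for which Kovács proved well-posedness at weak coupling [14]. Our backgrounds are not weakly coupled, and we adapt the Z4 formulation [15] to them. The interpolation between a growing high norm and a bounded low norm follows Rodnianski and Speck [16]. The corresponding stability theorems in General Relativity are due to Ringström [17].

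Section II reduces the field equations. Section III states the stability theorems and applies them to the critical points. Section IV contains their proofs, and Section V our conclusions.

## II. The field equations

We set $8\pi G=1$ and use signature $(-+++)$. Let $e_A$ be an oriented and time-oriented tetrad with dual basis $\theta^A$. Derivatives and curvatures refer to the Levi-Civita connection. Then

$$X=-\eta^{AB}(\operatorname{div}e_B)\,e_A,\qquad B=-2\operatorname{div}X,\qquad T=R+B .$$

On a flat FLRW spacetime these give $T=-6H^2$ and $B=-6(\dot H+3H^2)$, as in [1].

### A. Lagrange multiplier and the Lorentz constraint

Let $F$ be smooth with $F_{,BB}\neq0$, and put $\phi=F_{,B}$ and $V=BF_{,B}-F$. Up to a boundary term, the action of $T+F(B)$ gravity is equivalent to

$$S=\tfrac12\int\sqrt{-g}\,\big[R+2X(\phi)-V(\phi)\big].\tag{1}$$

Under a local Lorentz variation $\delta e_A=\ell_A{}^Be_B$, only $X(\phi)$ changes, by $-e^A(\phi)\,e^B(\ell_{AB})$. The corresponding six field equations are $\operatorname{div}[e_A(\phi)e_B-e_B(\phi)e_A]=0$. By Hodge duality they are equivalent to

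$$d\phi\wedge d(\theta^A\wedge\theta^B)=0 .\tag{2}$$

A finite Lorentz transformation $\Lambda(\phi)$ that depends only on $\phi$ leaves $X(\phi)$ unchanged, because $e^A(\phi)e^B(\phi)$ is symmetric. It is therefore a gauge symmetry.

Suppose that $\nabla\phi$ is timelike. Its level sets have future unit normal $n$, metric $\gamma$, covariant derivative $D$, Ricci tensor $\mathcal R_{ij}$ and second fundamental form $K_{ij}=\frac12\mathcal L_n\gamma_{ij}$. We write $q=n(\phi)$.

Pull back the self-dual forms to a level set and define complex vector fields $E_a$ by

$$\tfrac12\epsilon_{abc}\,\theta^b\wedge\theta^c+i\,\theta^0\wedge\theta^a=\iota_{E_a}\mathrm{vol}_\gamma .$$

If $e_0=n$, we call the tetrad *adapted*, and then $E_a=e_a$. Lorentz transformations act on $E_a$ through the isomorphism $SO^+(3,1)\cong SO(3,\mathbb C)$. Hence the tetrads of a given metric correspond one to one with the oriented complex triads satisfying $\gamma(E_a,E_b)=\delta_{ab}$, and real triads correspond to adapted tetrads. Equation (2) says that the pulled-back forms are closed, that is,

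$$\operatorname{div}_\gamma E_a=0 .\tag{3}$$

For every adapted tetrad $X(\phi)=qK$, and (1) becomes

$$S_H=\tfrac12\int\sqrt{-g}\,\big[R+2qK-V\big]\simeq\tfrac12\int\sqrt{-g}\,\big[R-\ln(-\nabla_\mu\phi\nabla^\mu\phi)\,\Box\phi-V\big].\tag{4}$$

Here $\simeq$ means equality up to a boundary term; it follows from $\nabla^\mu\phi=-qn^\mu$ and $\operatorname{div}n=K$. The action (4) is a cubic Horndeski action.

### B. Field equations in a closed universe

Let $\hat e_a$ be the left-invariant orthonormal frame of the unit sphere $S^3$, with $[\hat e_a,\hat e_b]=2\epsilon_{abc}\hat e_c$ and dual basis $\hat\theta^a$. This is the frame used for closed universes in [5]. We write spatial tensors in this frame, so the round metric is the unit matrix.

**Lemma 1.** *Every metric $h$ sufficiently close to $1$ in $H^8(S^3)$ has a real, divergence-free, $h$-orthonormal triad $E(h)\in H^7$ that depends smoothly on $h$, with $E(1)=\hat e$. Every complex divergence-free $h$-orthonormal triad sufficiently close to $\hat e$ in $H^7$ is a constant $SO(3,\mathbb C)$ rotation of $E(h)$.*

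*Proof.* Write $E=\exp(r)\,h^{-1/2}\hat e$, where $r\in H^7(S^3;\mathbb C^3)$ is identified with an antisymmetric matrix. By the finite-dimensional implicit function theorem, a constant rotation brings any small $r$ to zero mean. We impose this normalization.

Let $Y=\sum_a(\operatorname{div}_hE_a)E_a$. Since $\sum_aE_a\otimes E_a$ is parallel, $\sum_aD_{E_a}E_a=-Y$. The Ricci identity then gives

$$2\operatorname{div}_hY=\sum_a\big[(\operatorname{div}_hE_a)^2-D_iE_a^j\,D_jE_a^i\big]-\mathcal R[h].$$

No second derivative of $E$ occurs on the right. Therefore, with $c\in\mathbb C^3$,

$$(h,r,c)\mapsto\sqrt{\det h}\;\Big(Y-\sum_a c_aE_a\Big)$$

is a smooth map into the Banach space $\mathcal Y$ of vector fields that lie in $H^6$ together with their round divergence.

For $\delta E_a=\epsilon_{abc}r_b\hat e_c$ we have $\delta\operatorname{div}E_a=-\epsilon_{abc}\hat e_b(r_c)$. Since $\operatorname{curl}\hat e_a=-2\hat e_a$, the derivative of the map in $(r,c)$ at $(1,0,0)$ is

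$$(r,c)\mapsto-(\operatorname{curl}+2)\,r-c_a\hat e_a .$$

On gradients, $\operatorname{curl}+2$ is multiplication by $2$, and the gradients in $\mathcal Y$ are exactly those in $H^7$. On divergence-free fields, $\operatorname{curl}$ is elliptic with eigenvalues $\pm2,\pm3,\dots$, and the eigenspace of $-2$ is spanned by the $\hat e_a$. So the derivative is an isomorphism onto $\mathcal Y$.

The implicit function theorem gives a unique small solution $(r,c)$ of $\operatorname{div}_hE_a=c_a$. It is real, because its complex conjugate is also a solution. Integration over $S^3$ gives $c_a=0$. ∎

**Theorem 1.** *Consider configurations on $I\times S^3$ with $\nabla\phi$ timelike and level sets $\{t\}\times S^3$. Suppose that, after a constant rescaling on each level set, $\gamma$ and $E$ lie in the neighbourhoods of Lemma 1. Such a configuration solves $T+F(B)$ gravity if and only if $(g,\phi)$ solves the Horndeski theory (4) and the tetrad is $(n,E(\gamma))$, up to a transformation $\Lambda(\phi)$. This remains true with matter minimally coupled to $g$.*

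*Proof.* By Lemma 1, equation (3) holds exactly when the tetrad has the stated form. We remove $\Lambda(\phi)$ by the gauge symmetry. At an adapted tetrad, every variation of $(e,\phi)$ is the sum of a local Lorentz variation and a variation that keeps the tetrad adapted. The action is stationary under the first kind by (3). Under the second kind it varies as $S_H$. ∎

If $\gamma$ stays in the neighbourhood, it suffices to assume that $E$ is close to $\hat e$ initially. Indeed, for a solution continuous in time with values in $H^7$, the set of times at which $E$ is a constant rotation of $E(\gamma)$ is closed, and it is open by Lemma 1. Thus the triad carries no independent initial data.

From now on we work in vacuum, with $\phi$ a function of time, lapse $N$ and zero shift. Variation of (4) gives $G_{\mu\nu}=\mathcal T_{\mu\nu}$, where

$$\mathcal T_{nn}=qK+\tfrac12V,\qquad\mathcal T_{ni}=-D_iq,\qquad\mathcal T_{ij}=-\big(n(q)+\tfrac12V\big)\gamma_{ij},$$

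and the scalar equation

$$\mathcal S\equiv n(K)+K^2-N^{-1}D^iD_iN+\tfrac12V_{,\phi}=0 .$$

With TF denoting the trace-free part, these equations are equivalent to

$$n(K^i{}_j)+KK^i{}_j+(\mathcal R^i{}_j)^{\rm TF}-N^{-1}D^iD_jN=-\tfrac16V_{,\phi}\,\delta^i_j,\tag{5}$$

$$n(q)+qK+V+\tfrac13V_{,\phi}=\tfrac23\mathcal R,\tag{6}$$

$$\mathcal H\equiv\mathcal R+K^2-K^i{}_jK^j{}_i-2qK-V=0,\qquad\mathcal M_i\equiv D_jK^j{}_i-D_iK+D_iq=0.\tag{7}$$

When $\mathcal H=0$, equation (6) is equivalent to

$$3n(q)=2\big(K^i{}_jK^j{}_i-K^2\big)+qK-V-V_{,\phi}.\tag{8}$$

## III. Cosmological evolution

A closed FLRW solution satisfies

$$H^2-H\dot\phi+a^{-2}=\tfrac16V,\qquad\dot H+3H^2=-\tfrac16V_{,\phi},\qquad\ddot\phi+3H\dot\phi+V+\tfrac13V_{,\phi}=4a^{-2}.\tag{9}$$

Let $H>0$ and $\dot\phi\ne0$. A prime denotes the derivative with respect to $\tau=\ln a$. We define

$$x=\frac{\dot\phi}{H},\quad y=\frac{V}{6H^2},\quad\kappa=\frac1{aH},\quad\varepsilon=-\frac{H'}{H},\quad\beta=3-\varepsilon+\frac{x'}{x},\quad\omega=\frac{\kappa^2}{x}.$$

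Equations (9) imply

$$\varepsilon=3-\lambda y,\qquad x\beta=4\kappa^2-2y(3-\lambda),\qquad\frac{\varepsilon}{x}=3-\frac\beta2-\omega,\qquad\frac{\omega'}{\omega}=1+\varepsilon-\beta.\tag{10}$$

We describe an inhomogeneous solution by labelling its level sets so that $\phi(\tau)$ is the background function. We write

$$g=-\frac{e^{2\nu}}{H^2}d\tau^2+a^2h_{ab}\hat\theta^a\hat\theta^b,\qquad K^a{}_b=H(1+xu)^a{}_b,\qquad U=\operatorname{tr}u,$$

so that $q=Hxe^{-\nu}$. The perturbation is $v=(h-1,\nu,u)$. In equations (11)–(15), $D$ and the curvature are those of $h$. The evolution equations become

$$h'=2h\,(e^\nu-1+xe^\nu u),\tag{11}$$

$$u'=(3-\beta)u-\frac\varepsilon x(e^\nu-1)-e^\nu(3u+U+xUu)+\omega e^\nu\big(DD\nu+D\nu\otimes D\nu-\mathrm{Ric}^{\rm TF}\big),\tag{12}$$

$$\nu'=3(e^\nu-1)-\beta(e^{2\nu}-1)+xe^\nu U-\tfrac23\omega e^{2\nu}(\mathcal R-6),\tag{13}$$

where scalars in matrix equations multiply the unit matrix. The constraints are

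$$\begin{aligned}\omega(\mathcal R-6)+4U+x(U^2-\operatorname{tr}u^2)-2xe^{-\nu}U+6(1-e^{-\nu})&=0,\\ D_bu^b{}_a-D_aU-e^{-\nu}D_a\nu&=0.\end{aligned}\tag{14}$$

Equation (8), which is the alternative form of (13), reads

$$\nu'=\tfrac23e^{2\nu}\big[4U+x(U^2-\operatorname{tr}u^2)\big]-\tfrac13xe^\nu U+(4-\beta)(e^{2\nu}-1)-(e^\nu-1).\tag{15}$$

An *admissible datum* is a smooth $v(\tau_0)$ that satisfies (14), completed by the triad of Lemma 1. Such data are abundant. For any $h$ near $1$, the constraints are solved by

$$u=\tfrac12(e^{-\nu}-1),\qquad x^2(e^{-2\nu}-1)=\tfrac23\kappa^2(\mathcal R-6).\tag{16}$$

We call the background *stable* on an interval $I$ starting at $\tau_0$ if there are integers $r\ge8$, $s$ and constants $C,\varrho_0>0$ with the following property. Every admissible datum with $\varrho=\|v(\tau_0)\|_{H^{s+1}}\le\varrho_0$ gives rise to a solution of the full tetrad equations on $I\times S^3$, and

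$$\sup_{\tau\in I}\|v(\tau)\|_{C^r}\le C\varrho .\tag{17}$$

This definition allows any finite loss of derivatives.

**Theorem 2.** *Suppose that on $[\tau_0,\infty)$ the background has $H>0$ and $x>0$, and that $x$ stays in a compact subset of $[0,8)\setminus\{2\}$. Suppose also that $x,\varepsilon,\beta$ have finite limits, with*

$$\beta_\infty>\tfrac32,\qquad\beta_\infty>1+\varepsilon_\infty .$$

*Then the background is stable on $[\tau_0,\infty)$. The perturbed solution is unique up to coordinates and $\Lambda(\phi)$. Moreover, $\nu$ and $u$ decay exponentially in $C^r$, and $h$ converges in $C^r$.*

Thus the local expansion rate, shear and scalar velocity approach their background behaviour uniformly in space.

**Theorem 3.** *(a) If $H>0$ and either $x<0$ or $x>8$ at $\tau_0$, the background is not stable on any interval $[\tau_0,\tau_1]$, however short.*

*(b) For $V=V_0e^{-3\phi}$, a closed solution tending to the de Sitter point is not stable on $[\tau_0,\infty)$ for any large $\tau_0$.*

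We call case (a) *ill posed*. It is the case in which the squared sound speed derived in Section IV,

$$c_s^2=\frac{8-x}{3x},\tag{18}$$

is negative.

### A. Exponential potential

For $V=V_0e^{-\lambda\phi}$, the point $P_C$ has $(x,y)=(2-6/\lambda,\;6/\lambda-1)$. It is accelerated and attracts closed solutions when $\lambda<4$ [5]. For $\lambda\ne3$, equations (10) and (18) give

$$\varepsilon_\infty=\lambda-3,\qquad\beta_\infty=6-\lambda,\qquad c_s^2=\frac{\lambda+1}{\lambda-3}.$$

The inequalities of Theorem 2 hold for $\lambda<4$. The condition on $x$ holds at late times if $\lambda>3$ or $\lambda<-1$. The latter range has $V_0<0$ and describes a phantom expansion. For $-1<\lambda<3$ we have $x<0$ or $x>8$, and Theorem 3(a) applies. The value $\lambda=3$ is covered by Theorem 3(b).

In particular, *for $0<\lambda<4$ the closed solutions tending to $P_C$ are stable at late times if and only if $\lambda>3$.*

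### B. General potential

The limits just computed use only (10). They therefore hold for any potential along a solution that tends to $P_C$ with $\lambda\to\lambda_0\neq3$, and the same conclusions follow.

At $P_D$ we have $\phi=\phi_*$, $V=6H_*^2$ and $\lambda=3$. Near this point,

$$V+\tfrac13V_{,\phi}=18\,\Gamma H_*^2(\phi-\phi_*)+O\big((\phi-\phi_*)^2\big),$$

with $\Gamma$ evaluated at $\phi_*$. The eigenvalues of the system for $(\phi,H,\kappa^2)$ are $-\mu$, $-(3-\mu)$ and $-2$, where $\mu=\frac32(1-\sqrt{1-8\Gamma})$.

- **Node, $0<\Gamma<1/8$.** Here $0<\mu<3/2$, so $-\mu$ is the slowest eigenvalue. Apart from a set of codimension one, the solutions tending to $P_D$ satisfy
$$\phi_*-\phi\sim Ae^{-\mu\tau},\qquad x\sim\mu Ae^{-\mu\tau},\qquad A\ne0 .$$
Equation (10) gives $\varepsilon_\infty=0$ and $\beta_\infty=18\Gamma/\mu=3-\mu>3/2$. Theorem 2 applies to the open set $A>0$, and Theorem 3(a) applies when $A<0$.

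- **Spiral, $\Gamma>1/8$.** Every closed solution tending to $P_D$ has $\dot\phi<0$ at arbitrarily late times. Otherwise $z=\phi_*-\phi$ is eventually positive and satisfies $\ddot z+3H\dot z+mz<0$, with $m\to18\Gamma H_*^2>\frac94H_*^2$. Then $\zeta=\dot z/z$ obeys $\dot\zeta\le-c(1+\zeta^2)$ for some $c>0$ and blows up in finite time, a contradiction. Theorem 3(a) applies at those late times.

These results are collected in Table I.

**Table I.** Late-time stability of closed solutions tending to the accelerated points. Every row is an attractor of the homogeneous equations.

| Point | Range | Late-time $c_s^2$ | Full theory |
|---|---|---|---|
| $P_C$ | $\lambda<-1$ | between $0$ and $1$ | Stable |
| $P_C$ | $-1<\lambda<3$, $\lambda\neq0$ | negative | Ill posed |
| $P_C$ | $V=V_0e^{-3\phi}$ | $\to+\infty$ | Not stable |
| $P_C$ | $3<\lambda<4$ | greater than $5$ | Stable |
| $P_D$ | $0<\Gamma<1/8$, $A>0$ | $\to+\infty$ | Stable |
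| $P_D$ | $0<\Gamma<1/8$, $A<0$ | $\to-\infty$ | Ill posed |
| $P_D$ | $\Gamma>1/8$ | negative at arbitrarily late times | Ill posed |

As a first example, take the potential $V=V_0e^{-\sigma\phi}+V_1$ of [1], with $V_0,V_1>0$. At $P_D$ it has $\Gamma=\sigma/3-1$. The point attracts homogeneous solutions for all $\sigma>3$. A stable approach exists for $3<\sigma<27/8$, and none exists for $\sigma>27/8$.

As a second example, take $F=-\alpha(-B)^k$ with $\alpha>0$ and $0<k<1$. Then $\Gamma=1/k-1$. A stable approach exists for $8/9<k<1$, and none exists for $k<8/9$.

## IV. Inhomogeneous cosmological solutions

We use the following standard result [18]. Consider a quasilinear first-order system on a closed manifold. Suppose its symbol $\mathbb A(\xi)$ has a symmetrizer: a positive matrix $\mathbb S$, smooth in all arguments and homogeneous of degree zero in $\xi\ne0$, such that $\mathbb S\mathbb A$ is symmetric.

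Then smooth data have a unique local smooth solution. It continues while its $C^2$ norm is bounded and its values stay in a compact subset of the domain of $\mathbb S$. The associated linear system obeys an $L^2$ energy estimate whose constants depend on finitely many derivatives of the coefficients.

### A. Local existence and the sound speed

Introduce a one-form $Z$ with normal component $\Theta$ and spatial components $Z_i$. Put $\hat K_{ij}=K_{ij}-\frac23\Theta\gamma_{ij}$. We evolve the following extended system:

- the definition $\mathcal L_n\gamma_{ij}=2K_{ij}$;
- equation (5), with $K$ replaced by $\hat K$ and $\mathcal R_{ij}$ by $\mathcal R_{ij}+2D_{(i}Z_{j)}$;
- equation (8), with $K$ replaced by $\hat K$;
- the equations $2n(\Theta)=-\mathcal H-2D^iZ_i$ and $n(Z_i)=-\mathcal M_i-D_i\Theta$.

*Propagation of the constraints.* Let $\mathcal E=G-\mathcal T$, and let $\check{\mathcal E}$ be its trace reverse. We have $\mathcal E_{nn}=\mathcal H/2$ and $\mathcal E_{ni}=\mathcal M_i$. The trace-free part of $\check{\mathcal E}_{ij}$ is that of (5). Finally, $2(\check{\mathcal E}_{nn}+\mathcal S)$ is the difference of the two sides of (8). The extended system therefore gives

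$$\check{\mathcal E}_{\mu\nu}+2\nabla_{(\mu}Z_{\nu)}=O(Z),\qquad\mathcal S=2n(\Theta)+O(Z),$$

where $O(Z)$ denotes $Z$ multiplied by smooth coefficients.

Diffeomorphism invariance of (4) makes $\nabla^\mu\mathcal E_{\mu\nu}$ a constant multiple of $\mathcal S\nabla_\nu\phi$. Taking a divergence thus yields a linear homogeneous wave equation $\Box Z=O(Z,\nabla Z)$. For admissible data with $Z=0$, the time derivative of $Z$ also vanishes initially. Hence $Z\equiv0$, and (5)–(8) hold.

*The symbol.* We reduce the system to first order by treating the first spatial derivatives of $\gamma$ and $\nu$ as unknowns. Their defining relations are preserved by the evolution. Writing $\partial_0=n$, the principal part is

$$\begin{aligned}\partial_0\partial_k\gamma_{ij}&=2\partial_kK_{ij},&\partial_0K_{ij}&=-\mathcal R_{ij}-2\partial_{(i}Z_{j)}+\partial_i\partial_j\nu,\\ \partial_0\partial_k\nu&=C^{ij}\partial_k\hat K_{ij},&\partial_0\Theta&=-\tfrac12\mathcal R-\partial^iZ_i,\\ \partial_0Z_i&=\partial_iK-\partial^jK_{ij}-\partial_i\Theta,\end{aligned}$$

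where (8) gives

$$C^{ij}=\frac{4(\hat K\gamma^{ij}-\hat K^{ij})-q\gamma^{ij}}{3q}.$$

On the background $C^{ij}=c_s^2\gamma^{ij}$, with $c_s^2$ as in (18).

The symbol has the block form $\begin{pmatrix}0&\mathsf B\\ \mathsf C&0\end{pmatrix}$ with respect to $P=(K,\Theta)$ and $Q=(\partial\gamma,\partial\nu,Z)$. To compute $\mathsf{BC}$ we differentiate once more in time and use

$$\partial_0\mathcal R_{ij}=-\Delta K_{ij}-\partial_i\partial_jK+2\partial_{(i}\partial^kK_{j)k}.$$

The result is

$$\partial_0^2K_{ij}=\Delta K_{ij}+\partial_i\partial_j\big[(C^{kl}-\gamma^{kl})\hat K_{kl}\big],\qquad\partial_0^2\Theta=\Delta\Theta .$$

Thus $\mathsf{BC}$ is $|\xi|^2$ times the identity plus an operator of rank at most one. If $C(\xi,\xi)$ is positive and differs from $|\xi|^2$, then $\mathsf{BC}$ is diagonalizable and invertible. Its eigenvalues are $|\xi|^2$, with multiplicity six, and $C(\xi,\xi)$.

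The $Q$-space is then the direct sum of $\operatorname{ran}\mathsf C$ and $\ker\mathsf B$. So the full symbol is diagonalizable, with eigenvalues

$$0,\qquad\pm|\xi|,\qquad\pm\sqrt{C(\xi,\xi)}\tag{19}$$

of constant multiplicity, the last two being simple. The spectral projectors $\Pi_j$ are smooth, and $\sum_j\Pi_j^{\mathsf T}\Pi_j$ is a symmetrizer.

This proves local existence and uniqueness near any background with $0<x<8$ and $x\neq2$. Theorem 1 turns the solution into a solution of the tetrad equations and transfers the uniqueness.

### B. A symmetrizer that is uniform as $x\to0$

At the de Sitter point the sound speed diverges, so we need weighted variables. Assume the hypotheses of Theorem 2. By (10), $\omega$ decays exponentially, and $\varepsilon/x$, $x'/x$ and $\kappa'/\kappa$ are bounded. Put $w=\sqrt\omega$, so that $\kappa=w\sqrt x$.

In the extended system we define $u$ through $\hat K$. Let $\hat u$ be its trace-free part, represented by the symmetric matrix $h^{1/2}\hat uh^{-1/2}$. Set

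$$W=\Big(\sqrt x\,(h-1),\ \sqrt x\,\nu,\ \sqrt x\,U,\ x\hat u,\ \kappa\,\hat e_ah,\ \kappa\,\hat e_a\nu,\ \frac\Theta H,\ \frac{Z_a}{aH}\Big).$$

The system takes the form

$$W'=w\,\mathbb A^a\hat e_aW+\mathcal F.\tag{20}$$

By (12) and (15), two of its rows have the principal parts

$$\begin{aligned}(\sqrt xU)'&=w\,e^\nu h^{ab}\hat e_a(\kappa\hat e_b\nu)+\dots,\\ (\kappa\hat e_a\nu)'&=w\Big[\tfrac83e^{2\nu}\big(1+\tfrac13xU\big)-\tfrac13xe^\nu\Big]\hat e_a(\sqrt xU)-\tfrac43\kappa e^{2\nu}\operatorname{tr}\big(\hat u\,\hat e_a(x\hat u)\big)+\dots\end{aligned}$$

Every other principal coefficient is $\kappa=w\sqrt x$ times a smooth function of $(v,\sqrt x)$. Hence $\mathbb A=\mathbb A^a\xi_a$ is smooth in $(v,\sqrt x)$ up to $x=0$.

By (19), for $x>0$ and small $v$ this matrix is diagonalizable. Its eigenvalues are $0$, $\pm\sqrt x\,e^\nu|\xi|_h$, and two simple acoustic eigenvalues. At $v=0$ the acoustic eigenvalues are $\pm\sqrt{(8-x)/3}\,|\xi|$, and the hypothesis on $x$ keeps them uniformly separated from the others.

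At $x=0$ only the couplings between $\sqrt xU$ and $\kappa\hat e_a\nu$ survive. The matrix then has the two acoustic eigenvalues and vanishes on a complementary invariant subspace.

Consequently the acoustic projectors $\Pi_\pm$ are smooth up to $x=0$. So is

$$\mathbb B=x^{-1/2}\,\mathbb A\,(1-\Pi_+-\Pi_-),$$

because the product $\mathbb A(1-\Pi_+-\Pi_-)$ vanishes at $\sqrt x=0$. The identity $\mathbb B^3=e^{2\nu}|\xi|_h^2\,\mathbb B$ holds for $x>0$, and by continuity at $x=0$. The other three projectors are therefore polynomials in $\mathbb B$ with smooth coefficients, multiplied by $1-\Pi_+-\Pi_-$.

It follows that $\mathbb S=\sum_j\Pi_j^{\mathsf T}\Pi_j$ is a symmetrizer that is smooth and uniformly positive up to $x=0$.

### C. Proof of Theorem 2

Fix $r\geq 8$ large enough for the linear energy estimate. Assume that on $[\tau_0,\tau_1]$

$$M:=\sup_{[\tau_0,\tau_1]}\|v\|_{C^r}\le\delta .$$

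We shall show that $M\le C\varrho$, with $C$ independent of $\tau_1$.

*High norm.* Assign the weight $\sqrt x$ to $h-1$, $\nu$ and $U$, the weight $x$ to $\hat u$, and the weight $\kappa$ to $\hat eh$ and $\hat e\nu$. Along the solution $Z=0$, so the terms of (20) can be read from (11), (12), (14) and (15).

Every term carries a prefactor that is $O(\sqrt x)$. A term containing $\hat u$ carries a factor $x$. A term containing $\hat eh$ or $\hat e\nu$ carries a factor $\kappa$, and a term containing both kinds carries $\kappa x$. Thus *the prefactor of each term is at most a constant times the weight of every variable in that term*. Also, $\mathcal F$ vanishes at $v=0$.

Let $J=(1-\sum_a\hat e_a^2)^{1/2}$, which commutes with each $\hat e_a$. Take $s$ even and $\|\cdot\|_s=\|J^s\cdot\|_{L^2}$. By the observation on weights, the Moser product and commutator estimates give

$$\|\mathcal F\|_s+w\big\|[J^s,\mathbb A^a]\,\hat e_aW\big\|_{L^2}\le(C_0+C_s\delta)\|W\|_s .$$

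The constant $C_0$ comes from the linear part of $\mathcal F$, whose coefficients depend only on $\tau$. It is therefore independent of $s$.

Apply the linear energy estimate to $J^sW$. Its constants are also independent of $s$ and $\tau_1$, since $w$, $(\sqrt x)'$ and the required derivatives of $v$ and $v'$ are bounded. If $\delta\le1/C_s$, we obtain $\|W\|_s\le C\varrho\,e^{p_0(\tau-\tau_0)}$, with $p_0$ independent of $s$. Since $x'/x$ is bounded, it follows that

$$\|v(\tau)\|_s\le C\varrho\,e^{p(\tau-\tau_0)},\qquad p\text{ independent of }s.\tag{21}$$

*Low norm.* We now use (12) and (13). Their linear parts without spatial derivatives are

$$\hat u'=-\beta\hat u,\qquad\begin{pmatrix}\nu\\U\end{pmatrix}'=\begin{pmatrix}3-2\beta&x\\-3\varepsilon/x&-3-\beta\end{pmatrix}\begin{pmatrix}\nu\\U\end{pmatrix}.$$

The coefficients converge as $\tau\to\infty$, and there are two cases.

- If $x_\infty>0$, then $\beta_\infty=3-\varepsilon_\infty$. The limiting matrix has eigenvalues $-\beta_\infty$ and $-2\beta_\infty$.
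- If $x_\infty=0$, its eigenvalues are $3-2\beta_\infty$ and $-3-\beta_\infty$.

In both cases all eigenvalues are negative. Choose $\eta>0$ so that the propagator of this linear system and the function $\omega$ both decay at least at the rate $2\eta$.

The remaining terms in (12) and (13) are bounded in $C^r$ by

$$C\delta\,\|(\nu,u)\|_{C^r}+C\omega\,\|v\|_{C^{r+2}} .$$

Choose $s>r+4$ so large that $\vartheta=(r+4)/s$ satisfies $\vartheta p\le\eta/2$, and then choose $\delta$ small. Sobolev embedding, interpolation and (21) give

$$\|v\|_{C^{r+2}}\le C\|v\|_{L^2}^{1-\vartheta}\|v\|_s^{\vartheta}\le CM^{1-\vartheta}\varrho^\vartheta e^{\eta(\tau-\tau_0)/2}.$$

Duhamel's formula and Grönwall's inequality then yield

$$\|(\nu,u)\|_{C^r}\le C\big(\varrho+M^{1-\vartheta}\varrho^\vartheta\big)e^{-\eta(\tau-\tau_0)}.\tag{22}$$

By (11), $\|h'\|_{C^r}$ obeys the same integrable bound. Hence $M\le C(\varrho+M^{1-\vartheta}\varrho^\vartheta)$, and Young's inequality gives $M\le C\varrho$.

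For small $\varrho$ this improves the assumption $M\le\delta$, so the solution continues to $\tau=\infty$. The decay of $\nu$ and $u$ and the convergence of $h$ follow from (22). The metric $h$ remains in the neighbourhood of Lemma 1, so the tetrad exists globally. ∎

### D. Proof of Theorem 3

Let $Y_l$ be a real spherical harmonic with $\Delta Y_l=-l(l+2)Y_l$ and $l\ge2$. Take the admissible data (16) with $h=1+\alpha Y_l$. To first order in $\alpha$,

$$\mathcal R-6=2\alpha\,[l(l+2)-3]\,Y_l,\qquad\nu=-\frac{\kappa^2}{3x^2}(\mathcal R-6)\neq0,\qquad U=-\tfrac32\nu .$$

Suppose that (17) holds. For small $\alpha$, Theorem 1 and the remark after it show that the corresponding solutions satisfy (12) and (15).

Project (15) and the trace of (12) onto $Y_l$. By (17), the nonlinear terms are $O(\alpha^2)$ on bounded time intervals. Dividing by $\alpha$ and letting $\alpha\to0$, we obtain a solution of

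$$\begin{aligned}\nu_l'&=(7-2\beta)\,\nu_l+\tfrac13(8-x)\,U_l,\\ U_l'&=-\Big[\frac{3\varepsilon}{x}+\omega\,l(l+2)\Big]\nu_l-(3+\beta)\,U_l,\end{aligned}\tag{23}$$

with $U_l(\tau_0)=-\frac32\nu_l(\tau_0)\neq0$. By (17) it satisfies

$$\sup_I\big(|\nu_l|+|U_l|\big)\le C\,l^{m}\,|\nu_l(\tau_0)|,\tag{24}$$

with $C$ and $m$ independent of $l$.

*(a)* Shorten the interval so that $c_s^2<0$ throughout. By (23), the function $\zeta=\nu_l'/\nu_l$ satisfies

$$\zeta'=\kappa^2|c_s^2|\,l(l+2)+b_0+b_1\zeta-\zeta^2 .$$

The bounded functions $b_0,b_1$ and the initial value $\zeta(\tau_0)$ do not depend on $l$. There is a constant $c>0$ such that, for large $l$, we have $\zeta'\ge c^2l^2$ whenever $|\zeta|\le cl$. Thus $\zeta$ reaches $cl$ in a time $O(1/l)$ and never falls below it. This gives

$$|\nu_l(\tau_1)|\ge C^{-1}e^{cl(\tau_1-\tau_0)}|\nu_l(\tau_0)|,$$

which contradicts (24) as $l\to\infty$.

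*(b)* For $\lambda=3$, equation (9) gives $\frac{d}{dt}(a^3\dot\phi)=4a$. Hence $x>0$ at late times. By (10), $\beta=4\omega$ and $\omega'=\omega(1+\varepsilon-4\omega)$.

Since $x,\varepsilon\to0$, we find $\omega\to1/4$, $\beta\to1$ and $\varepsilon/x\to9/4$. For $l=2$ the matrix of (23) therefore tends to

$$\begin{pmatrix}5&8/3\\-35/4&-4\end{pmatrix}.$$

This matrix has trace $1$ and determinant $10/3$, so both eigenvalues have real part $1/2$. Every nonzero solution of (23) is then unbounded, which contradicts (24). ∎

In case (b), the growth concerns the perturbation measured relative to the decaying background velocity $\dot\phi$. We do not claim that the curvature grows.

## V. Conclusions

Near a closed FLRW universe with $\dot\phi\ne0$, the six extra components of the tetrad in $T+F(B)$ gravity are fixed, up to gauge, by the spatial metric. What remains is a Horndeski theory with one propagating scalar. This extends the scalar field description of [1] from minisuperspace to the full field equations.

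The reduction allowed us to replace the homogeneous linear analysis of the accelerated points by nonlinear theorems without symmetry. For a decreasing exponential potential, the attracting range $0<\lambda<4$ shrinks to $3<\lambda<4$. For the de Sitter point, the condition $\Gamma>0$ is no longer sufficient. Stability holds for $0<\Gamma<1/8$ when the field approaches from below. It fails for the approach from above and for $\Gamma>1/8$.

The results have three limitations. First, the stability theorems are proved in vacuum, although Theorem 1 allows matter. Second, they require spatial sections $S^3$, and the permitted size of the perturbations depends on the background. On a flat background the operator $\operatorname{curl}+2$ of Lemma 1 becomes $\operatorname{curl}$, which has an infinite-dimensional kernel, and the argument does not apply. Third, we have not treated the borderline cases $\lambda=-1$, $\Gamma=1/8$, $A=0$, or $\Gamma=0$ at a de Sitter point of a non-exponential potential.
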